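\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\def\ep{\varepsilon}
\def\lam{\lambda}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}
\def\Ds{{\cal D}_{\rm s}}
\def\Du{{\cal D}_{\rm u}}
\def\Ch{{\sf C}}
\def\Sh{{\sf S}}
\newcommand{\Qed}{\hfill$\square$\medskip}
\newcommand{\Proof}{\noindent{\bf Proof}. }

\title{Stability of a Single Transition Layer with Possibly Unstable Plateaus in Mass-Conserving Bistable Reaction-Diffusion Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the single transition layer of a mass-conserving bistable reaction-diffusion system with diffusion coefficients $\ep^2$ and $D$. Its known stability criterion assumes that $D$ is fixed and that both plateaus are stable under the reaction kinetics. We remove both restrictions and classify the stability in the range $D\gg\ep^2$, apart from threshold values. Three explicit inequalities decide whether the layer is stable for some $D$. If they hold and one plateau is unstable, the stability changes finitely many times as $D$ varies, always through nonzero imaginary eigenvalues. The number of changes can be arbitrarily large.
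\end{abstract}

\noindent
Key words: mass conservation, transition layer, stability, singular perturbation, oscillatory instability

\section{Introduction}

Many models of cell polarity describe a substance which switches between a slowly and a rapidly diffusing form. A standard model of this kind is
\begin{equation}\label{a1}
\left\{
\begin{array}{l}
u_t=\ep^2u_{xx}+f(u,v),\quad v_t=Dv_{xx}-f(u,v),\qquad t>0,\ 0<x<1,\\[1ex]
u_x=v_x=0\quad\mbox{at } x=0,1,
\end{array}\right.
\end{equation}
where $\ep,D>0$ and $f$ is smooth. The total mass
\begin{equation}\label{a2}
\xi=\int_0^1(u+v)\,dx
\end{equation}
does not depend on $t$. Mori, Jilkine and Edelstein-Keshet \cite{MJE1,MJE2} found that, for a bistable $f$, a front of \eqref{a1} can come to rest inside the interval. The rigorous theory of this pinned front rests on the following conditions, which we label as in \cite{IK}.

\medskip\noindent
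{\bf Assumption}.
(A1) For each $v$ in an open interval $I$, the function $f(\cdot,v)$ has exactly three zeros $h^-(v)<h^0(v)<h^+(v)$. The derivative $f_u$ is negative at $h^\pm(v)$ and positive at $h^0(v)$.

\noindent
(A2) The function $J(v):=\int_{h^-(v)}^{h^+(v)}f(u,v)\,du$ satisfies $J(v^*)=0$ and $J'(v^*)\ne0$ at some $v^*\in I$. We write $h^\pm_*:=h^\pm(v^*)$.

\noindent
(A3) $f_u(h^\pm(v),v)<f_v(h^\pm(v),v)$ for $v\in I$.

\noindent
(A4) $h^-_*+v^*<\xi<h^+_*+v^*$.

\medskip
For fixed $D$ and small $\ep$, Kuwamura, Teramoto and Ikeda \cite{KTI} constructed a stationary solution such that $v\approx v^*$ and $u$ jumps from $h^-_*$ to $h^+_*$ near
$$
x^*:=\frac{h^+_*+v^*-\xi}{h^+_*-h^-_*}.
$$
They proved its stability under (A1)--(A4) when $J'(v^*)>0$. Ikeda and Kuwamura \cite{IK} then showed by an Evans function calculation that, under the same conditions, it is stable if $J'(v^*)>0$ and unstable if $J'(v^*)<0$. Ikeda, Kuwamura and Teramoto \cite{IKT} obtained this criterion for the shadow system $D=\infty$, and also treated its multi-layered solutions. He, Liu and Ye \cite{HLY} constructed radial layers in balls, in our notation for $D\ge{\rm const}\cdot\ep$, but did not study their stability.

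The results just quoted from \cite{IK,IKT,HLY} all assume (A3). This condition says that each plateau $(h^\pm_*,v^*)$ is a stable state of the mass-conserving kinetics $\dot u=-\dot v=f$. It is not needed for existence, and it does not follow from bistability. Our aim is to determine the stability without (A3), and to do so uniformly in the whole singular range $D\gg\ep^2$.

Put $\ell_-:=x^*$, $\ell_+:=1-x^*$ and
$$
a_\pm:=-f_u(h^\pm_*,v^*)>0,\qquad b_\pm:=f_v(h^\pm_*,v^*),\qquad c_\pm:=a_\pm+b_\pm .
$$
Thus (A3) at $v^*$ means $c_\pm>0$. Define
\begin{equation}\label{a3}
M:=\ell_-\frac{c_-}{a_-}+\ell_+\frac{c_+}{a_+},\qquad
T:=\ell_-(c_-+a_+)+\ell_+(c_++a_-).
\end{equation}
Both numbers are positive under (A3). With the entire functions $\Ch(z):=\cosh\sqrt z$ and $\Sh(z):=\sinh\sqrt z/\sqrt z$, let
$$
g_\pm(\lam):=\frac{\lam(\lam+c_\pm)}{\lam+a_\pm},\qquad z_\pm:=s\,\ell_\pm^2\,g_\pm(\lam),
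$$
\begin{equation}\label{a4}
G(\lam,s):=\ell_-\frac{\lam+c_-}{\lam+a_-}\Sh(z_-)\Ch(z_+)+\ell_+\frac{\lam+c_+}{\lam+a_+}\Sh(z_+)\Ch(z_-).
\end{equation}
We use $G$ with $s=1/D$, and set
$$
\begin{array}{l}
\Ds:=\{D>0 \mid G(\cdot,1/D)\mbox{ has no zero with }\re\lam\ge0\},\\[1ex]
\Du:=\{D>0 \mid G(\cdot,1/D)\mbox{ has a zero with }\re\lam>0\}.
\end{array}
$$
Stability always refers to perturbations which preserve the mass. Our main result is the following.

\begin{theo}\label{th1}
Assume (A1), (A2) and (A4). There is $\eta>0$ such that, for all $\ep,D>0$ with $\ep+\ep^2/D\le\eta$, the system \eqref{a1} has a single transition layer solution of mass $\xi$, with the following properties.
\begin{description}
\item[(i)] It is unstable if $J'(v^*)<0$, or $M<0$, or $T<0$.
\item[(ii)] It is stable if $J'(v^*)>0$ and $c_-,c_+>0$.
\item[(iii)] Let $J'(v^*)>0$, $M>0$, $T>0$ and $\min c_\pm<0$. Then $(0,\infty)\setminus(\Ds\cup\Du)$ is a nonempty finite set $\{D_1<\dots<D_N\}$, and
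$$
(0,D_1)\subset\Du,\qquad (D_N,\infty)\subset\Ds .
$$
For each $\rho>0$ there is $\eta_\rho\in(0,\eta]$ with the following property. If $\ep+\ep^2/D\le\eta_\rho$ and $\min_i|D-D_i|\ge\rho$, then the solution is stable for $D\in\Ds$ and unstable for $D\in\Du$.
\end{description}
Moreover, for every $n$ there are $f$ and $\xi$ as in {\rm (iii)} for which $\Ds$ has at least $n$ connected components.
\end{theo}

For fixed $D$, which is the setting of \cite{IK}, we can also treat the cases $T=0$ and $\min c_\pm=0$.

\begin{cor}\label{cor1}
Assume (A1), (A2), (A4) and $M\ne0$. Call $D$ a stable value if, with this $D$ fixed, the layer is stable for all small $\ep$.
\begin{description}
\item[(i)] A stable value exists if and only if $J'(v^*)>0$, $M>0$ and $T>0$. In that case all large $D$ are stable values.
\item[(ii)] Every $D>0$ is a stable value if and only if $J'(v^*)>0$ and $c_-,c_+\ge0$.
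\end{description}
\end{cor}

\begin{remark}\rm
Without (A3), the sign of $J'(v^*)$ does not decide the stability. For $f=u-u^3+v(2-5u^2)$ and $v^*=0$ we have $J'(v^*)=2/3$ and $M=-1/2$, so the layer is unstable. On the other hand, part (iii) shows that a stable layer can have an unstable plateau. The last assertion of the theorem shows that no criterion of the form $D>D_c$ is valid in general. For fixed $D$, the only cases which we leave undecided are the thresholds $M=0<T$ and $D\in\{D_1,\dots,D_N\}$, with $J'(v^*)>0$.
\end{remark}

\begin{remark}\rm
The condition $D\ge\ep^2/\eta$ is optimal up to the constant. Indeed, for $D=\ep^2$ every nonconstant stationary solution is unstable. In that case the linearization acts on perturbations $(p,-p)$ as $\ep^2d^2/dx^2+f_u-f_v$. The quadratic form of this operator vanishes at $u_x$, and $u_x(0)=0$, so its principal Neumann eigenvalue is positive. Jump-down layers are reduced to the present case by $x\mapsto1-x$.
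\end{remark}

The precise statements are Theorems \ref{th2}, \ref{th3} and \ref{th4}. In Section \ref{S2} we construct the layer uniformly in $D$ and prove its uniqueness. The reduction to a scalar equation is that of \cite{KTI}, and a contraction argument for this equation is also used in \cite{HLY}. In Section \ref{S3} we split off the principal mode of the scalar linearization, as in the SLEP method \cite{NF,KTI}. We work with the variable $v+\ep^2u/D$, the mass-redistribution potential of \cite{BHF}. A single weighted estimate then replaces the separate expansions for different sizes of $\lam$ in \cite{IK}. Up to elementary factors, $G$ is the function $H_1$ of \cite[Section 3.3]{IK}, which was shown there not to vanish under (A3). We analyse its zeros in general. The key lemma, which shows that $T>0$ is necessary for every $D$, is proved in Appendix \ref{SA}. Appendix \ref{SB} contains the example with many changes of stability.

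\section{Existence and uniqueness of the layer}\label{S2}

From now on we assume (A1), (A2) and (A4), we put
$$
d:=\ep^2/D,\qquad \tau:=1-d,
$$
and we suppose that $\ep+d$ is small. The letters $C$ and $\kappa$ denote positive constants independent of $\ep$ and $D$, which may change from line to line. A quantity is called exponentially small if it is $O(e^{-\kappa/\ep})$. We write $\|\cdot\|$ for the norm of $L^2(0,1)$, and $(w,\psi):=\int_0^1w\psi\,dx$, without complex conjugation.

For a stationary solution, $v+du$ is a constant $\beta$. With $F(u,\beta):=f(u,\beta-du)$, the stationary problem becomes
\begin{equation}\label{b1}
\ep^2u''+F(u,\beta)=0,\qquad u'(0)=u'(1)=0,\qquad \beta+\tau\int_0^1u\,dx=\xi .
\end{equation}

\subsection{The approximate solution and its linearization}

Let $I_0:=[h^-_*-1,h^+_*+1]$ and fix a small $\eta_0>0$. For $|\beta-v^*|\le\eta_0$ and small $d$, the function $F(\cdot,\beta)$ has exactly three zeros $H^-<H^0<H^+$ in $I_0$, and they are simple. The function $J_d(\beta):=\int_{H^-}^{H^+}F(u,\beta)\,du$ satisfies $|J_d'|\ge\kappa$ and has a zero $\beta_d=v^*+O(d)$. Let $W_d$ be the increasing solution of
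$$
\ddot W_d+F(W_d,\beta_d)=0,\qquad W_d(\pm\infty)=H^\pm(\beta_d),\qquad W_d(0)=H^0(\beta_d).
$$
It approaches its limits exponentially, uniformly in $d$. Moreover, $\sigma_d:=\int_{\mathbb R}\dot W_d^2\,dz=\sigma+O(d)$, where $\sigma:=\sigma_0$. Put $U(x):=W_d((x-x_0)/\ep)$, where $x_0$ is chosen so that $\beta_d+\tau\int_0^1U\,dx=\xi$. By (A4), $x_0=x^*+O(\ep+d)$.

\begin{lemma}\label{lb1}
Suppose that
\begin{equation}\label{b2}
\|u-U\|_\infty+|\beta-\beta_d|\le Ce^{-\kappa/\ep}.
\end{equation}
Let $L:=\ep^2d^2/dx^2+F_u(u,\beta)$ with Neumann conditions, and let $V:=F_\beta(u,\beta)=f_v(u,\beta-du)$. The principal eigenvalue $\mu$ of $L$ is exponentially small. The other eigenvalues are at most $-\nu$, for a fixed $\nu\in(0,\min a_\pm)$. The positive normalized principal eigenfunction $\phi$ is exponentially close in $L^2$ to
$$
\phi_0(x):=(\ep\sigma_d)^{-1/2}\dot W_d((x-x_0)/\ep).
$$
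For $w\in H^1(0,1)$,
\begin{equation}\label{b3}
\begin{array}{l}
\big|(w,\phi)-\sqrt{\ep/\sigma}\,(h^+_*-h^-_*)\,w(x_0)\big|+\big|(Vw,\phi)-\sqrt{\ep/\sigma}\,J'(v^*)\,w(x_0)\big|\\[1ex]
\qquad\le C(\ep+d)\sqrt\ep\,|w(x_0)|+C\ep\|w'\|.
\end{array}
\end{equation}
\end{lemma}

\Proof
On the line, $d^2/dz^2+F_u(W_d,\beta_d)$ has the simple principal eigenvalue $0$, with eigenfunction $\dot W_d$. For small $d$, the rest of its spectrum lies below $-2\nu$, for a fixed $\nu$ with $0<2\nu<\min a_\pm$. Take smooth functions with $\chi_1^2+\chi_2^2=1$, $\chi_1\in C_0^\infty(0,1)$ and $\chi_1=1$ near $x^*$. Splitting the quadratic form of $L$ by $\chi_1$ and $\chi_2$, we get
$$
-(Lp,p)\ge(2\nu-o(1))\|p\|^2-2\nu(\chi_1p,\phi_0)^2
$$
for real $p$. If $p\perp\phi_0$, the last term is exponentially small relative to $\|p\|^2$. Hence the second eigenvalue is at most $-\nu$. Since $\|L(\chi_1\phi_0)\|$ is exponentially small, so are $\mu$ and $\|\phi-\phi_0\|$.

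Up to exponentially small errors, $(1,\phi_0)=\sqrt{\ep/\sigma_d}\,(H^+-H^-)$ and $(V,\phi_0)=\sqrt{\ep/\sigma_d}\,J_d'(\beta_d)$. Now \eqref{b3} follows from $|w(x)-w(x_0)|\le|x-x_0|^{1/2}\|w'\|$ and $\int_0^1|x-x_0|^{1/2}\phi_0\,dx\le C\ep$.
\Qed

\subsection{Determination of $u$ and $\beta$}

\begin{theo}\label{th2}
For small $\ep+d$, the problem \eqref{b1} has exactly one solution such that $u'>0$ in $(0,1)$, $u([0,1])\subset I_0$ and $|\beta-v^*|\le\eta_0$. This solution satisfies \eqref{b2}.
\end{theo}

\Proof
Change $U$ by an exponentially small function so that it satisfies the Neumann conditions. Let $L$ and $V$ correspond to $(U,\beta_d)$, and consider
$$
Lp+V\gamma=y_1,\qquad \gamma+\tau(p,1)=y_2,\qquad \gamma\in\mathbb R.
$$
Write $p=\alpha\phi+r$ with $r\perp\phi$, and put $|y|:=\|y_1\|+|y_2|$. By Lemma \ref{lb1},
$$
\|r\|\le C(|y|+|\gamma|),\qquad |\alpha|\le C\ep^{-1/2}(|y|+|\gamma|),\qquad \mu\alpha+(V,\phi)\gamma=(y_1,\phi).
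$$
Since $|(V,\phi)|\ge\kappa\sqrt\ep$, we obtain $|\gamma|\le C\ep^{-1/2}|y|$ and $\|p\|\le C\ep^{-1}|y|$. The equation for $p$ then gives $\|p\|_\infty\le C\ep^{-1/2}(\|p\|+\ep\|p'\|)\le C\ep^{-3/2}|y|$. The linear problem is Fredholm of index zero, so it is uniquely solvable.

The residual of $(U,\beta_d)$ in \eqref{b1} is exponentially small, and the nonlinear remainder is quadratic. By the contraction principle, \eqref{b1} has exactly one solution with $\|u-U\|_\infty+|\beta-\beta_d|\le\ep^2$, and this solution satisfies \eqref{b2}. A nonconstant solution is symmetric about each of its critical points. An interior critical point would therefore force $u$ to run at least twice between its extreme values, contrary to \eqref{b2}. Thus $u'>0$.

It remains to show that any solution with the stated properties satisfies \eqref{b2}. We have $F(u(0),\beta)<0<F(u(1),\beta)$, so $H^-<u(0)<H^0<u(1)<H^+$. Let $u(y)=H^0$. Where $|u-H^0|$ is smaller than a fixed small constant, $F$ is comparable to $u-H^0$. By Sturm comparison, this set has length $O(\ep)$. To the left of it we have $\ep^2(u-H^-)''\ge\kappa^2(u-H^-)$, and to the right the same inequality holds for $H^+-u$. The maximum principle yields
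\begin{equation}\label{b4}
|u(x)-H^\pm|\le Ce^{-\kappa|x-y|/\ep}\qquad\mbox{for }\pm(x-y)\ge0 .
\end{equation}
The mass constraint now gives $y=x^*+O(\eta_0+\ep+d)$. Hence $u(0)-H^-$ and $H^+-u(1)$ are exponentially small.

By the first integral of the equation, $\int_{u(0)}^{u(1)}F\,du=0$. Therefore $J_d(\beta)$, $\beta-\beta_d$ and $\ep u'(y)-\dot W_d(0)$ are exponentially small. It follows that $u-W_d((\cdot-y)/\ep)$ is exponentially small: we use Gronwall's inequality on a sufficiently small fixed neighbourhood of $y$, and \eqref{b4} outside it. Using the mass constraint again, we find that $y-x_0$ is exponentially small. This proves \eqref{b2}.
\Qed

\section{Stability analysis of the layer}\label{S3}

Let $(u,v)=(u,\beta-du)$ be given by Theorem \ref{th2}, and let $L,V,\mu,\phi$ be as in Lemma \ref{lb1}. We study
\begin{equation}\label{c1}
{\cal L}\left[\begin{array}{c}p\\q\end{array}\right]
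:=\left[\begin{array}{c}\ep^2p''+f_up+f_vq\\ Dq''-f_up-f_vq\end{array}\right]
=\lam\left[\begin{array}{c}p\\q\end{array}\right]
\end{equation}
with Neumann conditions, in $X:=\{(p,q)\in L^2\times L^2\mid\int_0^1(p+q)\,dx=0\}$. We call the layer stable if all eigenvalues have negative real part, and unstable if some eigenvalue has positive real part. The operator $-{\cal L}$ is sectorial and has compact resolvent. So these properties imply, respectively, nonlinear asymptotic stability and nonlinear instability in $H^1\times H^1$ among solutions of mass $\xi$ \cite[Theorems 5.1.1 and 5.1.3]{He}. Pairing \eqref{c1} with $(\bar p,\bar q)$ gives $\re\lam\le C$ and $|\im\lam|\le C$. In particular, the eigenvalues with $\re\lam\ge-\nu/2$ are uniformly bounded.

We use the operator version of Rouch\'e's theorem \cite{GS} in the following form. Let $B_t(\lam)$, $0\le t\le1$, be Fredholm operators of index zero, jointly norm-continuous in $(t,\lam)$ and holomorphic in $\lam$ near a closed disc. Suppose that they are invertible on its boundary. Then the number of characteristic values (points of non-invertibility) in the disc, counted with multiplicity, is finite and independent of $t$.

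After a reduction of \eqref{c1}, we treat two cases: (I) $D$ is bounded away from zero, and (II) $D$ is allowed to tend to zero.

\subsection{Reduction to a scalar problem}

Let $\Pi$ be the orthogonal projection onto $\phi^\perp$, and put $R(\lam):=(\lam-L)^{-1}\Pi$. This operator is holomorphic for $\re\lam>-\nu$. Write
$$
w:=q+dp,\qquad p=\alpha\phi+r,\qquad r=\Pi p .
$$
Then \eqref{c1} reads $\lam p=Lp+Vw$ and $\lam(w+\tau p)=Dw''$. The constraint in $X$ reads
$$
\alpha=\alpha(w,r):=-\frac{(w+\tau r,1)}{\tau(\phi,1)} .
$$
Thus $(w,r)\in L^2\times\phi^\perp$ are coordinates on $X$. For $w,\psi\in H^1(0,1)$ and $r=R(\lam)Vw$, define
$$
B(\lam)[w,\psi]:=D(w',\psi')+\lam(w+\tau r,\psi)+\tau\{(Vw,\phi)+\mu\alpha(w,r)\}(\phi,\psi).
$$
We identify bilinear forms on $H^1$ with operators from $H^1$ to its dual.

\begin{lemma}\label{lc1}
In $\re\lam>-\nu$, the eigenvalues of \eqref{c1} are the characteristic values of $B$, with the same algebraic multiplicities.
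\end{lemma}

\Proof
Let $(\hat p,\hat q):=(\lam-{\cal L})(p,q)\in X$, and let $(\hat w,\hat r)$ be its coordinates. We have $\hat w+\tau\hat r=\hat p+\hat q-\tau(\hat p,\phi)\phi$ and $(\hat p,\phi)=(\lam-\mu)\alpha-(Vw,\phi)$. Hence
$$
\begin{array}{rcl}
\hat r&=&(\lam-L)r-\Pi Vw,\\[1ex]
\hat w+\tau\hat r&=&-Dw''+\lam(w+\tau r)+\tau\{(Vw,\phi)+\mu\alpha(w,r)\}\phi .
\end{array}
$$
The block $\lam-L$ is invertible on $\phi^\perp$, and $B(\lam)$ is the weak form of its Schur complement. Taking this complement preserves characteristic values and their multiplicities. By elliptic regularity, so does passing to the weak form.
\Qed

Let $a,b,c$ and $g=g(x,\lam)$ be the step functions which equal $a_-,b_-,c_-,g_-$ for $x<x_0$ and $a_+,b_+,c_+,g_+$ for $x>x_0$. Put
$$
k:=\frac{(h^+_*-h^-_*)J'(v^*)}{\sigma},\qquad \delta:=\ep^{1/2}+d^{1/4},
$$
$$
\begin{array}{rcl}
B_0(\lam)[w,\psi]&:=&D(w',\psi')+(gw,\psi)+\ep k\,w(x_0)\psi(x_0),\\[1ex]
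\|w\|_\lam^2&:=&D\|w'\|^2+|\lam|\,\|w\|^2+\ep|w(x_0)|^2 .
\end{array}
$$
The next estimate is uniform in both $D$ and $\lam$.

\begin{lemma}\label{lc2}
For $\re\lam\ge-\nu/2$,
$$
|B(\lam)[w,\psi]-B_0(\lam)[w,\psi]|\le C\delta\,\|w\|_\lam\|\psi\|_\lam .
$$
\end{lemma}

\Proof
We repeatedly use $\ep\|w'\|\le\sqrt d\,\|w\|_\lam$. By \eqref{b3}, the term $\tau(Vw,\phi)(\phi,\psi)$ equals $\ep kw(x_0)\psi(x_0)$ up to an error of the required size. The term containing $\mu$ is negligible, because $\mu$ is exponentially small, $|\alpha(w,r)|\le C\ep^{-1/2}\|w\|$, and
$$
\|w\|\le|w(x_0)|+\|w'\|\le C\ep^{-1}\|w\|_\lam .
$$
Let $\gamma_0:=b/(\lam+a)$, so that $g=\lam(1+\gamma_0)$. Replacing $\tau$ by $1$ costs $O(d)|\lam|\,\|w\|\,\|\psi\|$. It therefore suffices to prove
\begin{equation}\label{c2}
|\lam|^{1/2}\|R(\lam)Vw-\gamma_0w\|\le C\delta\|w\|_\lam .
\end{equation}

Put $\varrho(x):=e^{-\kappa|x-x_0|/\ep}$ with a small $\kappa$. By \eqref{b2} and Lemma \ref{lb1},
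$$
|F_u+a|+|V-b|\le C(\varrho+d),\qquad |(y,\phi)|\le C\|\varrho y\|\quad(y\in L^2).
$$
Let $\gamma$ be the continuous function obtained from $\gamma_0$ by linear interpolation on $[x_0-\ep,x_0+\ep]$. Then
$$
|\gamma|\le\frac{C}{1+|\lam|},\qquad |\gamma-\gamma_0|+\ep|\gamma'|\le\frac{C\varrho}{1+|\lam|},\qquad |V-(\lam-F_u)\gamma|\le C(\varrho+d).
$$
For $\psi\in L^2$, the function $\hat\psi:=R(\lam)\psi$ satisfies $(1+|\lam|)\|\hat\psi\|+\|L\hat\psi\|\le C\|\psi\|$. Hence also $\ep\|\hat\psi'\|\le C\|\psi\|$. Integration by parts gives
$$
(R(\lam)Vw-\Pi(\gamma w),\psi)=(\{V-(\lam-F_u)\gamma\}w,\hat\psi)-\ep^2((\gamma w)',\hat\psi').
$$
Moreover, $\|\Pi(\gamma w)-\gamma_0w\|\le C\|\varrho w\|/(1+|\lam|)$. Combining these facts, we obtain
$$
\|R(\lam)Vw-\gamma_0w\|\le\frac{C}{1+|\lam|}\big(\|\varrho w\|+\ep\|w'\|+d\|w\|\big).
$$
Finally, $\|\varrho w\|\le C\sqrt\ep\,\|w\|_\infty\le C\sqrt\ep\,\|w\|+C\|w\|^{1/2}(\ep\|w'\|)^{1/2}$. This proves \eqref{c2}.
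\Qed

The piecewise affine homeomorphism of $[0,1]$ which takes $x^*$ to $x_0$ has slopes $1+O(\ep+d)$. We compose $w$ and $\psi$ with it. Since $|g|\le C|\lam|$, Lemma \ref{lc2} remains valid with $x^*$ in place of $x_0$ in the definitions of $a,b,c,g,B_0$ and $\|\cdot\|_\lam$. We use this version from now on.

\subsection{Case (I): $D$ is bounded away from zero}

Consider the problem
\begin{equation}\label{c3}
w''=s\,g(x,\lam)w,\qquad w'(0)=w'(1)=0 .
\end{equation}
The solutions $\cosh(x\sqrt{sg_-})$ and $\cosh((1-x)\sqrt{sg_+})$ have Wronskian $\pm s\lam G(\lam,s)$ at $x^*$. For $s\ne0$, the characteristic values of \eqref{c3} are therefore the zeros of $\lam G(\lam,s)$, with multiplicity. From \eqref{a4} we also have
\begin{equation}\label{c4}
G(0,s)=M,\qquad G(\lam,0)=\frac{\lam^2+T\lam+a_-a_+M}{(\lam+a_-)(\lam+a_+)},
\end{equation}
and $G(\lam,s)>0$ for $s\ge0$ and large real $\lam$.

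\begin{theo}\label{th3}
Let $\ep\to0$ and $1/D\to s_0\in[0,\infty)$.
\begin{description}
\item[(i)] In $\re\lam>-\nu/2$, the eigenvalues of \eqref{c1} converge, with multiplicity, to the zeros of $\lam G(\lam,s_0)$.
\item[(ii)] If $M\ne0$, exactly one eigenvalue tends to zero. It is real and simple, and it equals $-\ep k/M+o(\ep)$.
\item[(iii)] Suppose that $G(\cdot,s_0)$ has no zero on the imaginary axis and has $n$ zeros with $\re\lam>0$. Then \eqref{c1} eventually has no eigenvalue on the imaginary axis. The number of its eigenvalues with $\re\lam>0$ is $n$ if $MJ'(v^*)>0$, and $n+1$ if $MJ'(v^*)<0$.
\end{description}
\end{theo}

\Proof
Put $s=1/D$ and write $w=w_0+\sqrt s\,w_1$, where $w_0$ is constant and $(w_1,1)=0$. For bounded $\lam$ and $s$, the quantity $\|w\|_\lam^2$ is comparable to $(|\lam|+\ep)|w_0|^2+\|w_1'\|^2$. We equip the pairs $(w_0,w_1)$ with the fixed norm $|w_0|+\|w_1'\|$. By Lemma \ref{lc2}, $B(\lam)=A(\lam,s)+O(\delta)$ in this norm, where
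$$
A(\lam,s)[w,\psi]:=(w_1',\psi_1')+(g(w_0+\sqrt s\,w_1),\psi_0+\sqrt s\,\psi_1).
$$
The form $A$ is continuous in $s\ge0$. For $s>0$ it is the weak form of \eqref{c3}. For $s=0$ it equals $(w_1',\psi_1')+\lam G(\lam,0)w_0\psi_0$. In both cases its characteristic values are the zeros of $\lam G(\lam,s)$. So (i) follows from Rouch\'e's theorem.

Let $M\ne0$. By (i), exactly one eigenvalue tends to zero, and it is real by conjugation symmetry. For $\lam=O(\ep)$, Lemma \ref{lc2} gives
$$
B(\lam)[w,\psi]=(M\lam+\ep k)w_0\psi_0+(w_1',\psi_1')+O(\delta)\|w\|_\lam\|\psi\|_\lam .
$$
On the circle $|\lam+\ep k/M|=\rho\ep$, with any fixed $\rho\in(0,1)$, the leading form has an inverse bounded by $C/\rho$ with respect to $\|\cdot\|_\lam$. Hence this circle eventually encloses an eigenvalue, which proves (ii). Assertion (iii) follows from (i), (ii) and the boundedness of the eigenvalues.
\Qed

\subsection{Case (II): $D$ is allowed to tend to zero}

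\begin{theo}\label{th4}
For small $\ep+d$, the number $0$ is not an eigenvalue of \eqref{c1}, and the following hold.
\begin{description}
\item[(i)] If $J'(v^*)<0$, then \eqref{c1} has a positive eigenvalue.
\item[(ii)] If $J'(v^*)>0$ and $c_\pm>0$, then the layer is stable.
\item[(iii)] If $J'(v^*)>0$ and $\min c_\pm<0$, there is $D_0>0$, independent of $\ep$, such that $(0,D_0]\subset\Du$ and the layer is unstable for $D\le D_0$.
\end{description}
\end{theo}

\Proof
The form $B_0(0)=D(w',\psi')+\ep kw(x^*)\psi(x^*)$ is diagonal with respect to the splitting $w=w(x^*)+(w-w(x^*))$. Its inverse is therefore bounded uniformly with respect to $\|\cdot\|_0$. By Lemma \ref{lc2}, all the forms $B_0(0)+t(B(0)-B_0(0))$, $0\le t\le1$, are invertible. In particular, $0$ is not an eigenvalue.

(i) Fix $\Lambda\ge2$ such that $g_\pm(\Lambda)\ge\Lambda/2$. Since
$$
\ep|w(x^*)|^2\le\ep\|w\|^2+2\ep\|w\|\,\|w'\|\le(\ep+\sqrt d\,)(\|w\|^2+D\|w'\|^2),
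$$
the forms $B_0(\Lambda)$ and $B(\Lambda)$ are coercive. Equip the real space $H^1$ with the inner product $D(w',\psi')+(w,\psi)$. For real $\lam$, the forms $B(\lam)$ and $B_0(\lam)$ are then compact perturbations of the identity. The Leray--Schauder index of $B(\Lambda)$ is $+1$. The index of $B(0)$ equals that of $B_0(0)$, which is $-1$, because $B_0(0)$ has exactly one negative direction when $k<0$. Hence $B(\lam)$ is not invertible for some $\lam\in(0,\Lambda)$.

(ii) It suffices to consider $\lam\ne0$ with $\re\lam\ge0$ and $\im\lam\ge0$. The quotient $(\lam+c_\pm)/(\lam+a_\pm)$ lies in the closed disc whose diameter joins $c_\pm/a_\pm$ to $1$. This disc is a compact subset of the open right half-plane. Also $\arg(\lam+a_\pm)\le\arg\lam$. Therefore
$$
0\le\arg g_\pm\le\pi-\kappa,\qquad |g_\pm|\ge\kappa|\lam| .
$$
As $k>0$, all terms of $B_0(\lam)[w,\bar w]$ lie in one sector of opening $\pi-\kappa$. It follows that $|B_0(\lam)[w,\bar w]|\ge\kappa\|w\|_\lam^2$. By Lemma \ref{lc2}, $B(\lam)$ is injective.

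(iii) Put $\lam=D\zeta$ and $t:=(1+\ep k/D)^{-1/2}\in(0,1)$. Write $w=tw_0+w_1$, where now $w_0$ is constant and $w_1(x^*)=0$. For bounded $\zeta$ we have $\|w\|_\lam^2\le CD(|w_0|^2+\|w_1'\|^2)$. Thus, in the norm $|w_0|+\|w_1'\|$,
$$
D^{-1}B(D\zeta)=P_t(\zeta)+O(\delta+D),
$$
where
$$
P_t(\zeta)[w,\psi]:=(w_1',\psi_1')+(1-t^2)w_0\psi_0+\zeta\Big(\frac ca(tw_0+w_1),\,t\psi_0+\psi_1\Big).
$$
Fix any $t\in[0,1]$. If $P_t(i)w=0$, the real part of $P_t(i)[w,\bar w]$ gives $w_1=0$ and $(1-t^2)w_0=0$. When $t=1$, the equation itself then gives $cw_0\equiv0$. So $w_0=0$ in all cases. Hence $P_t(i)$ is invertible, and the characteristic values of $P_t$ are isolated.

For real $\zeta$, the form $P_t(\zeta)$ is symmetric and has finitely many negative directions. Their number tends to infinity as $\zeta\to+\infty$, as test functions supported in $\{c<0\}$ show. So $P_t$ has a positive characteristic value. By Rouch\'e's theorem, a characteristic value with $\re\zeta>0$ persists under small changes of $t$ and small perturbations of the form. Since $[0,1]$ is compact, the layer is unstable whenever $\delta+D$ is small.

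The weak form of \eqref{c3} with $s=1/D$ and $\lam=D\zeta$ is $P_1(\zeta)+O(D)$. The same argument therefore shows that $D\in\Du$ for small $D$.
\Qed

\subsection{Zeros of $G$}

If $G(\lam,s)=0$ with $\lam\ne0$ and $s\ne0$, then \eqref{c3} has a solution $w\ne0$, and
\begin{equation}\label{c5}
\|w'\|^2+s\int_0^1g|w|^2dx=0 .
\end{equation}
Let $s>0$ and $\re\lam\ge0$. Note that
\begin{equation}\label{c6}
\im g_\pm=\Big(1+\frac{a_\pm b_\pm}{|\lam+a_\pm|^2}\Big)\im\lam .
\end{equation}
If $\lam$ is not real, \eqref{c5} forces $|\lam+a_j|^2\le-a_jb_j$ for some $j\in\{-,+\}$. If $\lam$ is real, it forces $g_j\le0$ for some $j$. Consequently, every nonzero zero of $G(\cdot,s)$ with $\re\lam\ge0$ satisfies
\begin{equation}\label{c7}
|\lam|\le\max\{\sqrt{-a_jc_j},\,-c_j\}\qquad\mbox{for some $j$ with }c_j<0 .
\end{equation}
By this bound and Hurwitz's theorem, $\Ds$ and $\Du$ are open.

The next lemma is the key to the necessity of $T>0$. For $s=0$ the instability can be read off from \eqref{c4}, and the lemma says that no finite value of $D$ removes it. Its proof is given in Appendix \ref{SA}.

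\begin{lemma}\label{lc3}
If $M>0$ and $T\le0$, then $G(\cdot,s)$ has a zero with $\re\lam>0$ for every $s>0$.
\end{lemma}

\begin{prop}\label{pc1}
\begin{description}
\item[(i)] If $c_\pm\ge0$ and $M>0$, then $\Ds=(0,\infty)$.
\item[(ii)] If $M<0$ or $T\le0$, then $\Du=(0,\infty)$.
\item[(iii)] If $M>0$ and $T>0$, then $\Ds$ contains all large $D$. Moreover, for each $s_1>0$, there are only finitely many $s\in[0,s_1]$ for which $G(\cdot,s)$ has a zero on the imaginary axis.
\end{description}
\end{prop}

\Proof
(i) This follows from \eqref{c4} and \eqref{c7}.

(ii) If $M<0$, then $G(\cdot,s)$ changes sign on $(0,\infty)$. If $M=0$, a Taylor expansion of \eqref{a4} gives
$$
G_\lam(0,s)=\frac{T}{a_-a_+}-\frac s3\Big(\frac{\ell_-c_-}{a_-}\Big)^2 .
$$
When $M=0$ and $T\le0$ we have $c_-\ne0$, since otherwise $c_\pm=0$ and $T>0$. So this derivative is negative, and again $G(\cdot,s)$ changes sign on $(0,\infty)$. The remaining case is Lemma \ref{lc3}.

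(iii) By \eqref{c4}, $G(\cdot,0)$ has no zero with $\re\lam\ge0$. By \eqref{c7}, the same holds for small $s>0$.

Let $\Omega$ be $\mathbb C$ with the points $\pm a_-$, $\pm a_+$ and the zeros of $G(\lam,0)G(-\lam,0)$ removed. It is connected and contains the imaginary axis. Consider the analytic set
$$
{\cal A}:=\{(\lam,s)\in\Omega\times\mathbb C\mid G(\lam,s)=G(-\lam,s)=0\}.
$$
It does not meet $\{s=0\}$. For large $|\lam|$ we have $g_\pm=\lam+O(1)$. So \eqref{c5} shows that $G(\lam,s)=0$ implies $\re(s\lam)<0$, and that $G(-\lam,s)=0$ implies $\re(s\lam)>0$. Hence $\cal A$ has no points with large $|\lam|$.

We now use a classical argument going back to Hartogs. Let ${\cal A}_1$ be the union of the one-dimensional components of $\cal A$, and put
$$
\varphi(\lam):=\max\{-\log|s|\mid(\lam,s)\in{\cal A}_1\},\qquad\max\emptyset:=-\infty .
$$
This function is upper semicontinuous, because ${\cal A}_1$ is closed and misses $\{s=0\}$. Near a point $(\lam_0,s_0)$ where the maximum is attained, ${\cal A}_1$ is the zero set of a Weierstrass polynomial in $s-s_0$. The mean of $-\log|s|$ over its roots is harmonic in $\lam$, is at most $\varphi$, and equals $\varphi$ at $\lam_0$. Thus $\varphi$ satisfies the local submean inequality. Since $\varphi=-\infty$ on an open set, $\varphi\equiv-\infty$. Therefore $\cal A$ is discrete.

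If $s$ is real and $G(i\omega,s)=0$ with $\omega\in\mathbb R$, then $(i\omega,s)\in{\cal A}$ by conjugation. By \eqref{c7}, such points with $s\in[0,s_1]$ lie in a compact subset of $\Omega\times\mathbb C$. So there are only finitely many of them.
\Qed

\subsection{Distribution of the eigenvalues}

We now prove Theorem \ref{th1}. Existence is Theorem \ref{th2}. Part (ii), and the case $J'(v^*)<0$ of part (i), are contained in Theorem \ref{th4}.

Let $J'(v^*)>0$, and suppose that $M<0$ or $T<0$. Then $\min c_\pm<0$, so Theorem \ref{th4}(iii) covers $D\le D_0$. For each $s_0\in[0,1/D_0]$, the function $G(\cdot,s_0)$ has a zero with $\re\lam>0$, by \eqref{c4} and Proposition \ref{pc1}(ii). Theorem \ref{th3}(i) and the compactness of $[0,1/D_0]$ give instability for all $D\ge D_0$ and small $\ep$. This proves part (i).

In the situation of part (iii), the disjoint open sets $\Du$ and $\Ds$ contain all small and all large $D$, respectively. The complement of their union is therefore nonempty, and it is finite by Proposition \ref{pc1}(iii). Each of the remaining intervals lies in one of the two sets. The range $D\le D_0$ is again covered by Theorem \ref{th4}(iii). The values $1/D$ with $D\ge D_0$ and $\min_i|D-D_i|\ge\rho$, together with $0$, form a compact set. At each point $s_0$ of this set, either $1/s_0\in\Du$ and Theorem \ref{th3}(i) gives instability, or Theorem \ref{th3}(iii) applies with $n=0$ and gives stability. This proves part (iii). The last assertion is proved in Appendix \ref{SB}.
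\Qed

Corollary \ref{cor1} follows from Theorems \ref{th3} and \ref{th4} and Proposition \ref{pc1}.

\begin{remark}\rm
For fixed $\ep$, the layer depends continuously on $D$, and $0$ is never an eigenvalue. So between a value of $D$ for which the layer is stable and one for which it is unstable, there is a value for which \eqref{c1} has eigenvalues $\pm i\omega\ne0$. In this sense every change of stability in Theorem \ref{th1}(iii) is oscillatory.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lc3}}\label{SA}

Since $T\le0<M$, the numbers $c_\pm$ have opposite signs. We replace the indices $\pm$ by $1,2$ so that $c_1<0<c_2$. Then $b_1<0$. We also have $b_2>0$. Otherwise $c_2/a_2\le1$, so $M>0$ would give $\ell_1c_1+\ell_2a_1>0$, and hence $T>0$. It follows that
\begin{equation}\label{A1}
\re g_2=\re\lam+b_2\re\frac{\lam}{\lam+a_2}>0\qquad(\re\lam\ge0,\ \lam\ne0).
\end{equation}
We will use the partial fraction expansion
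$$
Z(z):=\frac{\Ch(z)}{z\Sh(z)}=\frac1z+Y(z),\qquad Y(z):=\sum_{n=1}^\infty\frac{2}{z+n^2\pi^2}.
$$

Let $s>0$, and let $\lam$ be a zero of $G(\cdot,s)$ with $\re\lam\ge0$ and $|z_1|\le\pi^2/4$. Then $\lam\ne0$, because $M>0$. By \eqref{A1}, $\re z_2>0$. Moreover $z_1\ne0$, since otherwise $\lam G=\ell_2g_2\Sh(z_2)\ne0$. The equation $G=0$ can therefore be written as
\begin{equation}\label{A2}
\ell_1Z(z_1)+\ell_2Z(z_2)=0 .
\end{equation}
We show that $|z_1|\ne\pi^2/4$ and $\re\lam\ne0$, and then we vary $s$.

\medskip\noindent
{\bf Step 1}: $|z_1|\ne\pi^2/4$.
We have $\re Z(z_2)>0$, so $\re Z(z_1)<0$. Suppose that $|z_1|=\pi^2/4$. After a conjugation, we may write $z_1=(x+iy)^2$ with $x,y\ge0$ and $x^2+y^2=\pi^2/4$. If $x=0$, then $Z(z_1)=0$. If $x>0$, then
$$
\re\frac1{Z(z_1)}=\frac{x\sinh2x-y\sin2y}{\cosh2x+\cos2y}\ge0,
$$
because
$$
x\sinh2x\ge2x^2=(\pi-2y)(\pi/2+y)\ge y\sin2y .
$$
Both cases contradict $\re Z(z_1)<0$.

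\medskip\noindent
{\bf Step 2}: $\re\lam\ne0$.
Suppose that $\lam=i\omega$, where we may take $\omega>0$. By \eqref{A1} and \eqref{c6}, $g_2$ lies in the open first quadrant. The solution $w$ in \eqref{c5} is not constant, since $g_2\ne0$. Dividing \eqref{c5} by $g_2$, we find $\im(g_1/g_2)>0$. Hence
$$
\theta:=\frac{g_2}{g_2-g_1}\qquad\mbox{satisfies}\qquad\im\theta>0 .
$$
A direct calculation gives
$$
(\theta-\ell_1)\{(b_2-b_1)\lam+a_1c_2-a_2c_1\}=\lam^2+T\lam+a_1a_2M .
$$
Its imaginary part is
$$
T\omega=(b_2-b_1)\,\omega\,(\re\theta-\ell_1)+(a_1c_2-a_2c_1)\im\theta .
$$
Both $b_2-b_1$ and $a_1c_2-a_2c_1$ are positive. To contradict $T\le0$, it is thus enough to prove $\re\theta>\ell_1$.

Put $P:=\ell_2/z_2=P_1-iP_2$ and $Q:=-\ell_1/z_1=Q_1-iQ_2$, with real $P_j,Q_j$. Then $P_1,P_2>0$, and
$$
\theta-\ell_1=\ell_1\ell_2\,\frac{Q-P}{\ell_1Q+\ell_2P}.
$$
By \eqref{A2},
$$
r:=Q_1-P_1=\ell_1\re Y(z_1)+\ell_2\re Y(z_2)>0 .
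$$
So $\re\theta-\ell_1$ has the sign of
\begin{equation}\label{A3}
r(P_1+\ell_1r)-(P_2-Q_2)(\ell_1Q_2+\ell_2P_2).
\end{equation}
Let $K_j:=\sum_{n\ge1}2|z_j+n^2\pi^2|^{-2}$ and $E_j:=|z_j|^2K_j$. Then $\im Z(z_j)=(1+E_j)\im(1/z_j)$, and the imaginary part of \eqref{A2} reads
\begin{equation}\label{A4}
(1+E_1)Q_2=(1+E_2)P_2 .
\end{equation}
In particular $Q_2>0$, so \eqref{A3} is positive if $P_2\le Q_2$.

Assume now that $P_2>Q_2$. Then $E_2<E_1$ and $P_2\le(1+E_1)Q_2$ by \eqref{A4}. From $|z_1|\le\pi^2/4$ we get
$$
K_1\le\frac{16}{9}\sum_{n\ge1}\frac{2}{n^4\pi^4}=\frac{16}{405},\qquad E_1\le\frac{\pi^4}{405}<\frac14 .
$$
Since $Q_2\le\ell_1/|z_1|$, it follows that
\begin{equation}\label{A5}
(P_2-Q_2)(\ell_1Q_2+\ell_2P_2)\le E_1(1+E_1)Q_2^2\le\ell_1^2K_1(1+E_1)\le\frac4{81}\,\ell_1^2 .
\end{equation}
Next, $2|z_2|^2/(|z_2|+\pi^2)^2\le E_2<1/4$ gives $|z_2|<2\pi^2/3$. If $|z|\le\vartheta\pi^2$ with $\vartheta<1$, then
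$$
\re Y(z)\ge\sum_{n\ge1}\frac{2}{(1+\vartheta)n^2\pi^2}=\frac1{3(1+\vartheta)} .
$$
Hence $r\ge4\ell_1/15+\ell_2/5=(3+\ell_1)/15$. As $(3+\ell_1)^2\ge16\ell_1$ for $\ell_1\le1$, we obtain
$$
r(P_1+\ell_1r)>\ell_1r^2\ge\frac{16}{225}\,\ell_1^2>\frac4{81}\,\ell_1^2 .
$$
Together with \eqref{A5}, this shows that \eqref{A3} is positive, and Step 2 is complete.

\medskip\noindent
{\bf Step 3}.
Let $n(s)$ be the number of zeros of $G(\cdot,s)$ with $\re\lam>0$ and $|z_1|<\pi^2/4$. By \eqref{c7} and Steps 1 and 2, no zero can enter or leave this region as $s$ varies. So $n(s)$ is constant on $(0,\infty)$. If $T<0$, both zeros of $G(\cdot,0)$ have positive real part by \eqref{c4}. Hence $n(s)=2$ for small $s$, and therefore for all $s>0$.

Finally, let $T=0$. We have $T=a_1+c_2-\ell_1(b_2-b_1)$. Thus a slight increase of $\ell_1$, with $\ell_2=1-\ell_1$, makes $T$ negative and keeps $M$ positive. Passing to the limit with the help of \eqref{c7}, we obtain a zero with $\re\lam\ge0$ and $|z_1|\le\pi^2/4$. By Step 2, its real part is positive.
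\Qed

\section{Arbitrarily many changes of stability}\label{SB}

We first note that all values $a_\pm>0$, $b_\pm\in\mathbb R$ and $x^*\in(0,1)$ can occur. Take
$$
f(u,v)=u(1-u^2)f_0(u)+vf_1(u).
$$
Here $f_0>0$ is smooth, with $f_0(\pm1)=a_\pm/2$ and $\int_{-1}^1u(1-u^2)f_0\,du=0$. The function $f_1\in C_0^\infty(\mathbb R)$ satisfies $f_1(\pm1)=b_\pm$ and $\int_{-1}^1f_1\,du>0$. Then (A1), (A2) and (A4) hold with a small interval $I$, $v^*=0$ and $\xi=1-2x^*$. Moreover, $J'(v^*)>0$.

We choose the parameters so that the long plateau behaves like a wave equation with weak damping of indefinite sign; compare \cite{FZ}. For small $t>0$ and $\rho\in(0,1)$, put $\gamma:=13+\rho$ and
$$
a_-=1/t,\quad c_-=-\gamma t,\quad \ell_-=1-t^2,\qquad a_+=1,\quad c_+=19,\quad \ell_+=t^2 .
$$
Then $M=t^2(19-\gamma\ell_-)>0$, and $T\to1$ as $t\to0$. So we are in the situation of Theorem \ref{th1}(iii). By \eqref{c7}, all zeros of $G$ with $\re\lam\ge0$ satisfy $|\lam|\le\sqrt\gamma<4$.

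Fix $y>0$ and let $D=ty^2/\pi^2$. Uniformly for bounded $\lam$ with $\re\lam\ge-1/2$,
$$
z_-=\frac{\pi^2}{y^2}\{\lam^2-t\lam(\gamma+\lam^2)\}+O(t^2),\qquad z_+=O(t^3),
$$
and
$$
\frac{G(\lam,1/D)}{t}=\frac{\lam-\gamma t}{1+t\lam}\,\Sh(z_-)+t\,\frac{\lam+19}{\lam+1}\,\Ch(z_-)+O(t^2).
$$
The left-hand side extends holomorphically to $t=0$, where it equals $(y/\pi)\sinh(\pi\lam/y)$. This function has the simple zeros $ijy$, $j\in\mathbb Z$. For small $t$, each zero of $G$ with $\re\lam\ge0$ is therefore the continuation $\lam_j(t)$ of one of the finitely many points $ijy$ with $|jy|<4$.

For $j=0$, we find $\lam_0(t)=-(19-\gamma)t+O(t^2)<0$. For $j\ne0$, we put $\omega=jy$ and use $\Sh'(z)=\Ch(z)/(2z)$ at $z=-j^2\pi^2$. This gives
$$
\lam_j(t)=i\omega+t\Big\{\frac{\gamma-\omega^2}{2}-\frac{i\omega+19}{i\omega+1}\Big\}+O(t^2),
$$
and hence
\begin{equation}\label{B1}
\re\lam_j(t)=\frac t2\Big\{\rho-\frac{(\omega^2-5)^2}{1+\omega^2}\Big\}+O(t^2).
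\end{equation}

Given $n$, take $y=y_m:=2\sqrt5/m$ for $m=1,\dots,2n$. If $m$ is even, then $j=m/2$ gives $\omega^2=5$, so the bracket in \eqref{B1} is positive. If $m$ is odd, then $\omega^2\ne5$ for all $j$. We can thus choose $\rho$ so small that the bracket is negative for all odd $m<2n$ and all $j\ne0$. We then choose $t$ small. The decreasing sequence $D=ty_m^2/\pi^2$ lies in $\Ds$ for odd $m$ and in $\Du$ for even $m$. Hence $\Ds$ has at least $n$ connected components, which completes the proof of Theorem \ref{th1}.
\Qed

\begin{thebibliography}{99}
\bibitem{BHF} F. Brauns, J. Halatek and E. Frey, Phase-space geometry of mass-conserving reaction-diffusion dynamics, Phys. Rev. X 10 (2020), 041036.
\bibitem{FZ} P. Freitas and E. Zuazua, Stability results for the wave equation with indefinite damping, J. Differential Equations 132 (1996), 338--352.
\bibitem{GS} I. C. Gohberg and E. I. Sigal, An operator generalization of the logarithmic residue theorem and the theorem of Rouch\'e, Math. USSR Sb. 13 (1971), 603--625.
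\bibitem{HLY} X. He, Q.-X. Liu and D. Ye, Radially symmetric transition-layer solutions in mass-conserving reaction-diffusion systems with bistable nonlinearity, arXiv:2602.06779.
\bibitem{He} D. Henry, Geometric Theory of Semilinear Parabolic Equations, Lecture Notes in Math. 840, Springer, 1981.
\bibitem{IK} H. Ikeda and M. Kuwamura, Stability of single transition layer in mass-conserving reaction-diffusion systems with bistable nonlinearity, arXiv:2410.06404.
\bibitem{IKT} H. Ikeda, M. Kuwamura and T. Teramoto, Multi-layered metastable patterns in mass-conserving reaction-diffusion shadow systems with bistable nonlinearity, arXiv:2612.28425.
\bibitem{KTI} M. Kuwamura, T. Teramoto and H. Ikeda, Single transition layer in mass-conserving reaction-diffusion systems with bistable nonlinearity, arXiv:2305.00227.
\bibitem{MJE1} Y. Mori, A. Jilkine and L. Edelstein-Keshet, Wave-pinning and cell polarity from a bistable reaction-diffusion system, Biophys. J. 94 (2008), 3684--3697.
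\bibitem{MJE2} Y. Mori, A. Jilkine and L. Edelstein-Keshet, Asymptotic and bifurcation analysis of wave-pinning in a reaction-diffusion model for cell polarization, SIAM J. Appl. Math. 71 (2011), 1401--1427.
\bibitem{NF} Y. Nishiura and H. Fujii, Stability of singularly perturbed solutions to systems of reaction-diffusion equations, SIAM J. Math. Anal. 18 (1987), 1726--1770.
\end{thebibliography}

\end{document}
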